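\documentclass{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\fra}{\mathfrak{A}}
\newcommand{\er}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\setsep}{;\,}

\begin{document}

\title[A short proof of the minimum principle]{A short proof of the minimum principle for affine functions with the point of continuity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an affine function with the point of continuity property on a compact convex set $X$. P.~Dost\'al and J.~Spurn\'y proved that $f$ is non-positive on $X$ as soon as it is non-positive at the extreme points. We derive this theorem directly from the Hahn--Banach and Krein--Milman theorems, by maximizing one upper semicontinuous affine function on the closure of the graph of $f$.

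We also include a short proof of their application to isomorphisms of spaces of continuous affine functions.
\end{abstract}

\maketitle

\section{The minimum principle}

All vector spaces below are real. By a compact convex set we mean a non-empty compact convex subset $X$ of a Hausdorff locally convex space. We write $\ext X$ for its set of extreme points and $\fra^c(X)$ for the space of continuous affine functions on $X$. A function $f\colon X\to\er$ has the \emph{point of continuity property} if its restriction to every non-empty closed set is continuous at some point. Semicontinuous functions have this property, so the following theorem of P.~Dost\'al and J.~Spurn\'y (see \cite[Theorem~1.1]{ds}) extends the classical minimum principle for semicontinuous affine functions. Our purpose is to give it a simpler proof.

\begin{thm}
\label{min}
Let $f$ be a real affine function with the point of continuity property on a compact convex set $X$. If $f\le 0$ on $\ext X$, then $f\le 0$ on $X$.
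\end{thm}

The proof in \cite{ds} works with the closure $Y$ of a set $\{f\ge\eta\}$ and has three parts. A category theorem from \cite{koumou} shows that the points of continuity of $f|_Y$ are dense. Next, \cite[Lemma~II.2]{ggms} is quoted to find one of them in $\ext Y$. Since this point need not be extreme in $X$, a geometric argument, resting on a lemma about triangles, is needed to reach a contradiction.

We keep from \cite{ds} the plan of looking for an extreme point of continuity in an auxiliary set, but our set is the closure of the graph of $f$. Those of its extreme points that lie on the graph come from extreme points of $X$, so the geometric part disappears. The lemma from \cite{ggms} is replaced by the maximization of a series. This requires only a single point of continuity, so no category argument is needed either. We use nothing beyond the Hahn--Banach and Krein--Milman theorems.

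Theorem~\ref{min} was later extended to bounded convex functions in \cite{rs-convex}, to abstract convex functions in \cite{rs-abstract}, and to the monotone sequential closure of the above class of affine functions in \cite{krs}. We do not recover these extensions, and we have compared our argument in detail only with that of \cite{ds}.

The first lemma is a standard consequence of the separation theorem.

\begin{lemma}
\label{sandwich}
Let $K$ be a compact convex set and let $g\colon K\to\er$ be an affine function continuous at a point $p\in K$. Then for each $\ep>0$ there are $u,v\in\fra^c(K)$ with
\[
u\le g\le v\quad\text{and}\quad v(p)-u(p)<\ep.
\]
In particular, $g$ is bounded.
\end{lemma}

\begin{proof}
The graph of $g$ is convex and, by continuity at $p$, its closure misses the point $(p,g(p)+\ep/2)$. Hence there are a continuous linear functional $\ell$ and $\alpha,\beta\in\er$ with
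\[
\ell(z)+\beta g(z)<\alpha<\ell(p)+\beta\bigl(g(p)+\ep/2\bigr),\quad z\in K.
\]
The choice $z=p$ shows that $\beta>0$. Thus $v=(\alpha-\ell)/\beta$ satisfies $g\le v$ and $v(p)<g(p)+\ep/2$. The same argument applied to $-g$ gives $u$.
\end{proof}

The second lemma is a one-point variant of \cite[Lemma~II.2]{ggms}, where the points of continuity are assumed to be dense. The device of perturbing by a series of non-negative functions is familiar from variational principles (see \cite{bp}).

\begin{lemma}
\label{series}
Let $K$, $g$ and $p$ be as in Lemma~\ref{sandwich} and let $h\in\fra^c(K)$ satisfy $h(p)>0$. Then $g$ is continuous at some point $e\in\ext K$ with $h(e)>0$.
\end{lemma}

\begin{proof}
Choose $u_n,v_n\in\fra^c(K)$ with $u_n\le g\le v_n$ and $v_n(p)-u_n(p)<2^{-n}h(p)$, and put
\[
\psi=h-\sum_{n=1}^\infty(v_n-u_n).
\]
Then $\psi\colon K\to[-\infty,\infty)$ is a decreasing limit of continuous affine functions, so it is upper semicontinuous and affine. Moreover, $\psi(p)>0$. The points where $\psi$ attains its maximum therefore form a non-empty closed face of $K$, which contains some $e\in\ext K$ by the Krein--Milman theorem.

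We have $h(e)\ge\psi(e)>0$. In particular, the series converges at $e$, and so $v_n(e)-u_n(e)\to0$. As $u_n\le g\le v_n$ with $u_n,v_n$ continuous, $g$ is continuous at $e$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{min}}]
Suppose that $f(x_0)>0$ for some $x_0\in X$; after scaling, $f(x_0)=2$. Let $\Gamma$ be the graph of $f$ and let $K$ be its closure in $X\times\er$. By Lemma~\ref{sandwich}, $f$ is bounded, so $K$ is a compact convex set. We consider the affine functions
\[
h(x,t)=t,\qquad g(x,t)=t-f(x),\qquad (x,t)\in K.
\]

First we find a point of continuity of $g$ in $L=\{z\in K\setsep h(z)\ge1\}$. This set is compact and contains $q=(x_0,2)$, so its projection $F$ to $X$ is closed and non-empty. Pick $p\in L$ whose first coordinate is a point of continuity of $f|_F$. Then $g|_L$ is continuous at $p$. The formula
\[
r(z)=\frac{z+\lambda(z)q}{1+\lambda(z)},\quad\text{where}\quad \lambda(z)=\max\{1-h(z),0\},
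\]
defines a continuous mapping $r\colon K\to L$ with $r(p)=p$. Since $g(q)=0$, we have $g=(1+\lambda)\cdot(g|_L\circ r)$. Hence $g$ itself is continuous at $p$.

By Lemma~\ref{series}, $g$ is continuous at some $e=(x,t)\in\ext K$ with $t>0$. As $g$ vanishes on the dense set $\Gamma$, we get $g(e)=0$, that is, $e\in\Gamma$. So $e$ is an extreme point of $\Gamma$. The projection of $\Gamma$ onto $X$ is an affine bijection, and thus $x\in\ext X$. But $f(x)=t>0$, a contradiction.
\end{proof}

The point of continuity property was used for just two closed sets, $X$ and $F$, and both are convex. We also note that $K$ is a known kind of object: it can be identified with the state space of $\fra^c(X)+\er f$, and state spaces of such intermediate function spaces are studied in \cite{krs}.

For the next section we record the following consequence (see \cite[Section~1]{ds}).

\begin{cor}
\label{norm}
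If $f$ is a real affine function with the point of continuity property on a compact convex set $X$, then $\sup_X|f|=\sup_{\ext X}|f|$.
\end{cor}

\begin{proof}
The number $M=\sup_{\ext X}|f|$ is finite by Lemma~\ref{sandwich}. Apply Theorem~\ref{min} to $f-M$ and to $-f-M$.
\end{proof}

\section{The generalized Chu--Cohen theorem}

In \cite{ds} the minimum principle serves to prove a theorem of Banach--Stone type. We show in this part that the deduction can also be made short.

A point $x\in\ext X$ is a \emph{weak peak point} if for every open neighborhood $U$ of $x$ and every $\ep\in(0,1)$ there is $a_{U,\ep}\in\fra^c(X)$ with
\begin{equation}
\label{peak}
\|a_{U,\ep}\|\le1,\quad a_{U,\ep}(x)>1-\ep,\quad |a_{U,\ep}|<\ep\ \text{ on }\ext X\setminus U.
\end{equation}
We regard $X$ as a weak$^*$ compact subset of $\fra^c(X)^*$ by means of evaluation. The unit ball of $\fra^c(X)^*$ is then $\co(X\cup-X)$ (see \cite{alfsen}), so $\|f\|=\sup_X|f|$ for every $f\in\fra^c(X)^{**}$.

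\begin{thm}[{\cite[Theorem~2.1]{ds}}]
\label{chuco}
Let $X$ and $Y$ be compact convex sets all of whose extreme points are weak peak points. If there is an isomorphism $T$ of $\fra^c(X)$ onto $\fra^c(Y)$ with $\|T\|\cdot\|T^{-1}\|<2$, then $\ext X$ and $\ext Y$ are homeomorphic.
\end{thm}

C.\,H.~Chu and H.\,B.~Cohen proved this in \cite{cc} under additional assumptions, such as metrizability, and the case of Lindel\"of sets of extreme points is treated in \cite{lusp}. The way of pairing extreme points below comes from \cite{cc} and is also used in \cite{lusp,ds}. Working with atoms of measures on $\ov{\ext X}$ in place of split faces follows J.~Rondo\v s and J.~Spurn\'y (see \cite[Section~2]{rs-vector}). Our shortcut is formula \eqref{difference}, which takes the place of the results on transferring Borel classes quoted in \cite{ds}.

\begin{lemma}
\label{atom}
Let $x\in\ext X$ be a weak peak point. As $U$ shrinks and $\ep\to0$, the functions from \eqref{peak} converge weak$^*$ to a norm-one element $h_x\in\fra^c(X)^{**}$ with the following properties.
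\begin{itemize}
\item[(a)] We have $h_x(x)=1$ and $h_x=0$ on $\ext X\setminus\{x\}$.
\item[(b)] We have $\|\varphi\|=|h_x(\varphi)|+\|\varphi-h_x(\varphi)x\|$ for all $\varphi\in\fra^c(X)^*$.
\item[(c)] On each weak$^*$ compact set, $h_x$ has the point of continuity property.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\ov{\ext X}$. Restriction embeds $\fra^c(X)$ isometrically into $C(Z)$, so each $\varphi\in\fra^c(X)^*$ is represented by a signed Radon measure $\mu$ carried by $Z$ with $\|\mu\|=\|\varphi\|$. By continuity, $|a_{U,\ep}|\le\ep$ on $Z\setminus\ov U$. Hence
\[
|\varphi(a_{U,\ep})-\mu(\{x\})|\le\ep\|\mu\|+|\mu|(\ov U\setminus\{x\}),
\]
and the right-hand side tends to $0$ by regularity. So the limit $h_x$ exists, $\|h_x\|\le1$, and $h_x(\varphi)=\mu(\{x\})$ for every such $\mu$. Dirac measures give (a), and with it $\|h_x\|=1$. Removing from $\mu$ its atom at $x$ gives $\|\varphi-h_x(\varphi)x\|\le\|\varphi\|-|h_x(\varphi)|$, and (b) follows by the triangle inequality.

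If $\|\varphi\|\le R$, then (b) yields $\|\varphi\pm Rx\|=R\pm h_x(\varphi)+\|\varphi-h_x(\varphi)x\|$, whence
\begin{equation}
\label{difference}
2h_x(\varphi)=\|\varphi+Rx\|-\|\varphi-Rx\|.
\end{equation}
Both norms are weak$^*$ lower semicontinuous in $\varphi$. A real semicontinuous function on a compact space is continuous at each point of a dense $G_\delta$ set, which proves (c).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{chuco}}]
After scaling $T$ we have $\|T\|=\|T^{-1}\|<\sqrt2$, and the roles of $X$ and $Y$ are symmetric. Put $c=1/\sqrt2$ and $\kappa=\|T\|-c$, so that $0<\kappa<c$. For $x\in\ext X$ and $y\in\ext Y$ let
\[
f_x=h_x\circ T^*\in\fra^c(Y)^{**},\qquad g_y=h_y\circ(T^{-1})^*\in\fra^c(X)^{**}.
\]
These functionals have norm at least $1/\|T\|>c$. Since $T^*$ is a weak$^*$ homeomorphism, Lemma~\ref{atom}(c) and Corollary~\ref{norm} give
\begin{equation}
\label{large}
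\sup_{\ext Y}|f_x|=\|f_x\|>c,\qquad \sup_{\ext X}|g_y|=\|g_y\|>c.
\end{equation}
By Lemma~\ref{atom}(b),
\begin{equation}
\label{split}
|f_x(y)|>c\quad\Longrightarrow\quad T^*y=f_x(y)\,x+\nu\ \text{ with }\ \|\nu\|\le\kappa.
\end{equation}
Let us say that $x$ and $y$ are \emph{paired} if $|f_x(y)|>c$ and $|g_y(x)|>c$.

\begin{claim}
Each $y\in\ext Y$ is paired with exactly one point $\rho(y)\in\ext X$.
\end{claim}

\begin{proof}[Proof of Claim 1]
By \eqref{large} we can choose $x\in\ext X$ with $|g_y(x)|>\max\{c,\frac{\kappa}{c}\|g_y\|\}$, and then $y'\in\ext Y$ with $|f_x(y')|>c$. Using \eqref{split} for $y'$ we get
\[
|h_y(y')|=|g_y(T^*y')|\ge c\,|g_y(x)|-\kappa\|g_y\|>0.
\]
Hence $y'=y$ by Lemma~\ref{atom}(a), and so $x$ and $y$ are paired. For any other $x'\in\ext X$, \eqref{split} gives $|f_{x'}(y)|=|h_{x'}(\nu)|\le\kappa<c$.
\end{proof}

\begin{claim}
The mapping $\rho\colon\ext Y\to\ext X$ is continuous.
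\end{claim}

\begin{proof}[Proof of Claim 2]
Let $y\in\ext Y$ and let $V$ be a neighborhood of $x=\rho(y)$. By Lemma~\ref{atom}, the functions \eqref{peak} associated with $x$ satisfy $Ta_{U,\ep}(y)\to f_x(y)$. So we can choose $a=a_{U,\ep}$ with
\[
U\subseteq V,\quad \ep\|T\|+\kappa<c\quad\text{and}\quad |Ta(y)|>c.
\]
If $y'\in\ext Y$ and $\rho(y')\notin V$, then \eqref{split} yields
\[
|Ta(y')|\le\|T\|\cdot|a(\rho(y'))|+\kappa<c.
\]
Thus $\rho$ maps the neighborhood $\{y'\in\ext Y\setsep|Ta(y')|>c\}$ of $y$ into $V$.
\end{proof}

By symmetry, each $x\in\ext X$ is paired with exactly one point of $\ext Y$, and this point depends continuously on $x$. Hence $\rho$ is a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alfsen}
E.\,M.~Alfsen, \emph{Compact convex sets and boundary integrals}, Springer-Verlag, New York, 1971.

\bibitem{bp}
J.\,M.~Borwein and D.~Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. \textbf{303} (1987), 517--527.

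\bibitem{cc}
C.\,H.~Chu and H.\,B.~Cohen, \emph{Isomorphisms of spaces of continuous affine functions}, Pacific J. Math. \textbf{155} (1992), 71--85.

\bibitem{ds}
P.~Dost\'al and J.~Spurn\'y, \emph{The minimum principle for affine functions with the point of continuity property and isomorphisms of spaces of continuous affine functions}, arXiv:1801.07940 (2018).

\bibitem{ggms}
N.~Ghoussoub, G.~Godefroy, B.~Maurey and W.~Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

\bibitem{krs}
O.\,F.\,K.~Kalenda, J.~Rondo\v s and J.~Spurn\'y, \emph{Boundary integral representation of multipliers of fragmented affine functions and other intermediate function spaces}, arXiv:2305.16920 (2023).

\bibitem{koumou}
G.~Koumoullis, \emph{A generalization of functions of the first class}, Topology Appl. \textbf{50} (1993), 217--239.

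\bibitem{lusp}
P.~Ludv\'\i k and J.~Spurn\'y, \emph{Isomorphisms of spaces of continuous affine functions on compact convex sets with Lindel\"of boundaries}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1099--1104.

\bibitem{rs-vector}
J.~Rondo\v s and J.~Spurn\'y, \emph{Isomorphisms of subspaces of vector-valued continuous functions}, arXiv:1908.09680 (2019).

\bibitem{rs-convex}
J.~Rondo\v s and J.~Spurn\'y, \emph{On fragmented convex functions}, J. Math. Anal. Appl. \textbf{484} (2020).

\bibitem{rs-abstract}
J.~Rondo\v s and J.~Spurn\'y, \emph{Maximum principle for abstract convex functions}, J. Convex Anal. \textbf{28} (2021).

\end{thebibliography}

\end{document}
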